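\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{comp}[thm]{Computation}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sel}{\operatorname{Sel}^{(2)}(\QQ,J)}

\begin{document}

\title[A short proof of a rank bound]{A short proof of a rank bound for hyperelliptic jacobians attached to Sophie Germain primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Daniels, Lozano-Robledo and Wallace, which bounds the $2$-Selmer rank of the jacobian of $y^2=f(x)$, where $f$ is the minimal polynomial of $\pm(\zeta_q+\zeta_q^{-1})$ and both $q$ and $(q-1)/2$ are prime. The theorems on class number parity used in their proof are replaced by an elementary count of the negative conjugates of the unit $1+\zeta_q+\zeta_q^{-1}$. The clause of the theorem about $q\leq 92459$ remains a finite machine check, whose outcome we quote.
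\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be the jacobian of a hyperelliptic curve $y^2=f(x)$ over $\QQ$. The group $J(\QQ)$ is finitely generated, and $J(\QQ)/2J(\QQ)$ embeds in the $2$-Selmer group, so
\begin{equation}\label{eq-rank}
\rank_\ZZ J(\QQ)\leq \dim\Sel .
\end{equation}
(All dimensions are over $\FF_2$.) The right side can often be bounded through the class group of the field defined by $f$. Brumer and Kramer \cite{BK} did this for elliptic curves, and Washington \cite{Wash1} obtained the rank bound $1+\dim\Cl(L)[2]$ for curves attached to the simplest cubic fields $L$.

Daniels, Lozano-Robledo and Wallace found the following analogue in higher genus. In it, $\Cl^+(L)$ is the narrow class group, $\rho_\infty$ is the dimension of the group of totally positive units modulo squares, and $j_\infty$ is the dimension of the space of unit signatures that come from $J(\RR)$; see \eqref{eq-constants}.

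\begin{thm}[{\cite[Theorem 1.2]{DLW}}]\label{thm-main}
Let $p$ and $q=2p+1\geq 7$ be primes, and put $L=\QQ(\zeta_q)^+$. Let $f$ be the minimal polynomial of $\theta=\pm(\zeta_q+\zeta_q^{-1})$, for either sign, and let $J$ be the jacobian of the curve $C\colon y^2=f(x)$, which has genus $g=(p-1)/2$. Then $\rho_\infty+j_\infty\leq p-1$ and
\[
\rank_\ZZ J(\QQ)\leq\dim\Sel\leq\rho_\infty+j_\infty+\dim\Cl^+(L)[2].
\]
Suppose in addition that
\begin{enumerate}
\item the Davis--Taussky conjecture (Conjecture \ref{conj-DT}) is true for $q$, or
\item $2$ is inert in $\QQ(\zeta_p)^+$, or
\item $q\leq 92459$.
\end{enumerate}
Then $\rho_\infty=0$, $j_\infty=g$, and $\dim\Sel\leq g+\dim\Cl(L)[2]$.
\end{thm}

The proof in \cite{DLW} has two parts. The first refines Stoll's descent algorithm \cite{Stoll}, using an auxiliary class group between $\Cl(L)$ and $\Cl^+(L)$. Barrera Salazar, Pacetti and Tornar\'ia \cite[Theorem 5.15]{BPT} later proved much more general upper and lower bounds in terms of such a group, and noted that these apply to every prime $q\equiv3\bmod 4$. Their bounds do not address the vanishing of $\rho_\infty$, which is the second and deeper part. In case (2), this is deduced in \cite{DLW} from the theorem of Estes \cite{Estes} that $\QQ(\zeta_q)$ has odd class number, together with results of Garbanati \cite{Garb} that link the relative class number to signatures of units. Other proofs of Estes' theorem are due to Stevenhagen \cite{Stev} and Mets\"ankyl\"a \cite{Mets}.

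Our main simplification is in the second part, where no class number will appear. For $q>7$ we show that $\varepsilon=1+\zeta_q+\zeta_q^{-1}$ is negative at an even number of real places, while $\varepsilon$ and one explicit conjugate are both negative at an odd number of places (Lemma \ref{lem-count}). Under (2), this forces the units to take every signature. For the first part we simply compute the kernel and image of the signature map on the Selmer group, which needs neither an auxiliary class group nor the orders of the local groups at finite places. Apart from case (3), we use only the standard description of the Selmer group and textbook algebraic number theory, with no class field theory.

Case (3) is a numerical statement about finitely many primes, and we have no proof of it that avoids a computer. We reduce it to one polynomial gcd for each $q$ and quote the outcome of the equivalent computation in \cite{DLW}. The proof uses nothing else from that paper.

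Several ingredients are known, and are proved here for completeness. Lemma \ref{lem-finite} is the classical valuation argument from the weak Mordell--Weil theorem. Lemma \ref{lem-real} is a case of \cite[Lemma 4.8]{Stoll}, and Lemma \ref{lem-narrow} follows \cite[\S3]{DV}. The resulting bound $g+\dim\Cl^+(L)[2]$ is also a consequence of \cite{BPT}. Testing signatures with polynomials over $\FF_2$ goes back to Davis \cite{Davis} (see also \cite{Stev}), and pairing a character with its inverse is the customary way to use hypothesis (2). What we contribute is Lemma \ref{lem-count} and the proof of case (2) that it gives. We have not seen this count elsewhere, although we have not compared it with the full texts of \cite{Estes,Mets,Stev}.

Section \ref{sec-descent} carries out the descent. Section \ref{sec-sophie} treats the units and completes the proof of Theorem \ref{thm-main}. Section \ref{sec-examples} contains two examples.

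\section{The 2-Descent}\label{sec-descent}

We keep the notation of Theorem \ref{thm-main} and write $\zeta=\zeta_q$. The field $L=\QQ(\theta)$ is totally real and Galois of degree $p=2g+1$. For a place $v$ of $\QQ$, put $L_v=L\otimes\QQ_v$. The following description holds for any monic square-free $f$ of odd degree.

\begin{prop}[{\cite{Schaefer}; \cite[Lemma 4.1, Proposition 4.2]{Stoll}}]\label{prop-descent}
Every point of $J(\QQ_v)$ is represented by a $\QQ_v$-rational divisor $\sum n_PP$ of degree $0$ supported on affine points with $y\neq0$, and the rule
\[
\sum n_PP\longmapsto\prod (x(P)-\theta)^{n_P}
\]
induces a homomorphism $\delta_v\colon J(\QQ_v)\to L_v^\times/(L_v^\times)^2$. The group $\Sel$ is identified with the group of classes in $L^\times/(L^\times)^2$ that have square norm and lie in the image of $\delta_v$ for every $v$.
\end{prop}

Let $\sgn\colon L^\times\to L_\infty^\times/(L_\infty^\times)^2=\FF_2^{\,p}$ be the signature map, which has a $1$ at each real place where its argument is negative. It is surjective by weak approximation. Let $E$ be the unit group of $L$ and $E^+$ the subgroup of totally positive units. As in \cite{DLW}, we set
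\begin{equation}\label{eq-constants}
J_\infty=\delta_\infty(J(\RR)),\qquad \rho_\infty=\dim E^+/E^2,\qquad j_\infty=\dim\,(\sgn(E)\cap J_\infty).
\end{equation}

\subsection{The local conditions}

\begin{lemma}\label{lem-finite}
If $\alpha\in L^\times$ represents a Selmer class, then $(\alpha)$ is the square of a fractional ideal.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be a prime of $L$. If $\mathfrak l\mid q$, then $v_{\mathfrak l}(\alpha)=v_q(N_{L/\QQ}\alpha)$ because $q$ is totally ramified, and this is even.

Suppose that $\mathfrak l\nmid q$, and let $F$ be the completion of $L$ at $\mathfrak l$. The roots $\theta_1,\dots,\theta_p$ of $f$ are distinct modulo $\mathfrak l$, since
\[
(\zeta^a+\zeta^{-a})-(\zeta^b+\zeta^{-b})=\zeta^{-a}(1-\zeta^{a+b})(1-\zeta^{a-b}).
\]
Split the divisor given by Proposition \ref{prop-descent} into Galois orbits over $F$. This writes $\alpha$, up to a square in $F$, as a product of norms $N_{M/F}(x-\theta)$, where $M/F$ is finite and $(x,y)\in C(M)$ has $y\neq0$. So it suffices to show that $w(x-\theta)$ is even, where $w$ is the normalized valuation of $M$. We have
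\[
2w(y)=\sum_{i=1}^p w(x-\theta_i).
\]
If $w(x)\geq0$, at most one summand is nonzero. If $w(x)<0$, the summands are equal, and $p$ is odd. In both cases every summand is even.
\end{proof}

\begin{lemma}\label{lem-real}
The space $J_\infty$ has dimension $g$ and does not contain $\sgn(-1)$.
\end{lemma}

\begin{proof}
Order the real places so that $\theta_1<\dots<\theta_p$. A pair of complex conjugate points contributes nothing to $\delta_\infty$. A real point $P$ with $y\neq 0$ has $f(x(P))>0$, so it contributes a vector $(0,\dots,0,1,\dots,1)$ with $2k$ ones, where $0\leq k\leq g$. Each of these vectors occurs as $\delta_\infty(P-P_0)$, where $P_0$ is a real point with $x(P_0)>\theta_p$. The $g$ nonzero ones are independent and have first coordinate $0$.
\end{proof}

\subsection{Totally positive classes}

By the unit theorem, $\dim E/E^2=p$. Hence the kernel and the cokernel of $\sgn\colon E/E^2\to\FF_2^{\,p}$ both have dimension $\rho_\infty$. The cokernel is the group of principal ideals modulo those with a totally positive generator, so
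\begin{equation}\label{eq-kernel}
\ker\big(\Cl^+(L)\to\Cl(L)\big)\cong\FF_2^{\,p}/\sgn(E)\cong(\ZZ/2\ZZ)^{\rho_\infty}.
\end{equation}

\begin{lemma}\label{lem-narrow}
Let $V\subseteq L^\times/(L^\times)^2$ consist of the classes of totally positive $\alpha$ with $(\alpha)=\mathfrak a^2$ for some fractional ideal $\mathfrak a$. Then $\dim V=\dim\Cl^+(L)[2]$.
\end{lemma}

\begin{proof}
The map $V\to\Cl(L)$, $\alpha\mapsto[\mathfrak a]$, has kernel $E^+/E^2$, of dimension $\rho_\infty$. Its image is the image of $\Cl^+(L)[2]$ in $\Cl(L)$, which by \eqref{eq-kernel} has dimension $\dim\Cl^+(L)[2]-\rho_\infty$.
\end{proof}

\subsection{The bound on the rank}

\begin{prop}\label{prop-bound}
We have
\[
\dim\Sel\leq g+\dim\Cl^+(L)[2]\qquad\text{and}\qquad g\leq\rho_\infty+j_\infty\leq p-1.
\]
\end{prop}

\begin{proof}
The signature map sends $\Sel$ into $J_\infty$, and by Lemma \ref{lem-finite} its kernel on $\Sel$ lies in $V$. Lemmas \ref{lem-real} and \ref{lem-narrow} now give the first inequality.

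By definition, $\rho_\infty+j_\infty$ is the dimension of the preimage of $J_\infty$ under $\sgn\colon E/E^2\to\FF_2^{\,p}$. Both spaces have dimension $p$, so this preimage has dimension at least $\dim J_\infty=g$. It omits $-1$, so it has dimension at most $p-1$.
\end{proof}

\section{Totally Positive Units in the Sophie Germain Case}\label{sec-sophie}

From here on we use that $p$ is prime. Take $\zeta=\exp(2\pi\sqrt{-1}/q)$, so that $L\subset\RR$. The group $\Gal(L/\QQ)=(\ZZ/q\ZZ)^\times/\{\pm1\}$ has order $p$, so it is generated by $\sigma\colon\zeta\mapsto\zeta^2$. We may therefore record the signature of a unit $u$ by the polynomial
\[
S_u(X)=\sum_{\substack{0\leq i<p\\ \sigma^i(u)<0}}X^i\in\FF_2[X].
\]
Put $R=\FF_2[X]/(X^p-1)$ and $\Phi=1+X+\dots+X^{p-1}$.

\begin{lemma}\label{lem-gcd}
If $\gcd(S_u,\Phi)=1$ for some unit $u$, then $\rho_\infty=0$.
\end{lemma}

\begin{proof}
In $R$ we have $S_{uu'}=S_u+S_{u'}$ and $S_{\sigma^{-1}(u)}=XS_u$ for all units $u,u'$, so the signatures of units form an ideal. It contains $S_{-1}=\Phi$. By hypothesis it then contains $1$, so $\sgn(E)=\FF_2^{\,p}$.
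\end{proof}

\subsection{The case where 2 is inert}

Consider the unit
\[
\varepsilon=1+\zeta+\zeta^{-1}=\zeta^{-1}\frac{\zeta^3-1}{\zeta-1}.
\]
Its conjugates are the numbers $\varepsilon_a=1+2\cos(2\pi a/q)$ with $q\nmid a$. They depend only on $\pm a\bmod q$, and
\begin{equation}\label{eq-sign}
\varepsilon_a<0\iff\lfloor 3a/q\rfloor\equiv1\pmod 3.
\end{equation}
If $q>7$, then $3$ divides neither $p$ nor $2p+1$, so $p\equiv5\bmod 6$ and $12\mid q+1$.

\begin{lemma}\label{lem-count}
Let $q>7$, and write $q+1=3nr$ with $n=2^k\geq4$ and $r$ odd. Among the integers $1\leq a\leq p$, an even number satisfy $\varepsilon_a<0$, and an odd number satisfy both $\varepsilon_a<0$ and $\varepsilon_{na}<0$.
\end{lemma}

\begin{proof}
Since $q/3=nr-1/3$ and $p=3nr/2-1$, the condition $\varepsilon_a<0$ means $nr\leq a<3nr/2$. There are $nr/2$ such $a$, and this is even.

Next,
\[
\frac{3na}{q}=\frac ar+\frac{a}{rq}\qquad\text{and}\qquad 0<\frac a{rq}<\frac1r,
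\]
so $\lfloor 3na/q\rfloor=\lfloor a/r\rfloor$. As $a$ runs through $[nr,3nr/2)$, the number $b=\lfloor a/r\rfloor$ takes each integer value in $[n,3n/2)$ exactly $r$ times. By \eqref{eq-sign}, the second count is therefore $rN$, where $N$ is the number of $b\equiv1\bmod3$ in $[n,3n/2)$.

Read downwards from $3n/2-1$, the $n/2$ integers in this interval have residues $2,1,0,2,1,0,\dots$ modulo $3$. Since $n/2$ is even and prime to $3$, it equals $6t+2$ or $6t+4$ for some $t$. In both cases $N=2t+1$, so $rN$ is odd.
\end{proof}

\begin{prop}\label{prop-inert}
If $2$ is inert in $\QQ(\zeta_p)^+$, then $\gcd(S_\varepsilon,\Phi)=1$.
\end{prop}

\begin{proof}
If $q=7$, then $\varepsilon_3$ is the only negative conjugate, so $S_\varepsilon$ is a monomial and we are done. Let $q>7$, and put
\[
T(X)=S_\varepsilon(X)S_\varepsilon(X^{-1})\in R.
\]
With $k$ as in Lemma \ref{lem-count}, the coefficient of $X^k$ in $T$ counts, modulo $2$, the $i\bmod p$ for which $\sigma^i(\varepsilon)$ and $\sigma^{i+k}(\varepsilon)$ are both negative. So the two counts in that lemma give $T(1)=0$ and $T\neq0$.

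Suppose that $S_\varepsilon$ and $\Phi$ have a common root $\omega\in\overline{\FF}_2$. Then $\omega$ is a primitive $p$-th root of unity and $T(\omega)=0$. Since $T$ has coefficients in $\FF_2$ and $T(X)=T(X^{-1})$, it vanishes at $\omega^{\pm2^j}$ for all $j\geq0$. The hypothesis says that $2$ and $-1$ generate $(\ZZ/p\ZZ)^\times$, so these are all the primitive $p$-th roots of unity. As $T(1)=0$ too, $T$ vanishes at all $p$ distinct roots of $X^p-1$. Thus $T=0$, a contradiction.
\end{proof}

\subsection{The Davis--Taussky conjecture and small primes}

Let $\mathcal C$ be the group of circular units of $L$, generated by $-1$ and the numbers $(\zeta^a-\zeta^{-a})/(\zeta-\zeta^{-1})$ with $q\nmid a$. It has finite index in $E$ \cite[Theorem 8.2]{Wash2}, so $\dim\mathcal C/\mathcal C^2=p$.

\begin{conj}[Davis--Taussky; see \cite{Davis,Estes,Stev}]\label{conj-DT}
When $p$ and $q=2p+1$ are prime, every totally positive element of $\mathcal C$ lies in $\mathcal C^2$.
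\end{conj}

For small $q$ we apply Lemma \ref{lem-gcd} to the unit $\eta=\zeta+\zeta^{-1}$. The polynomial $S_\eta$ is the sum of the $X^i$ with $0\leq i<p$ and $q/4<(2^i\bmod q)<3q/4$.

\begin{comp}[{\cite[Section 4]{DLW}}]\label{comp-small}
If $p$ and $q=2p+1$ are prime and $7\leq q\leq92459$, then $\gcd(S_\eta,\Phi)=1$.
\end{comp}

In \cite{DLW} this is reported in the following form, checked with Magma: if $u$ is whichever of $\pm\eta$ has norm $1$, then the signatures of the conjugates of $u$ span a space of dimension $p-1$. That space is the ideal $S_uR$, whose dimension is $p-\deg\gcd(S_u,X^p-1)$. Since $S_u(1)=0$ and $S_u\equiv S_\eta\bmod\Phi$, the two forms are equivalent.

The Python program below states the entire check, with polynomials stored as bit strings. We have not run it, and we rely on \cite{DLW} for the outcome.

{\small
\begin{verbatim}
from sympy import isprime
for p in range(3, 46230):
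  q = 2*p + 1
  if isprime(p) and isprime(q):
    a = (1 << p) - 1
    b = sum(1 << i for i in range(p) if q < 4*pow(2,i,q) < 3*q)
    while b:                  # Euclid's algorithm in F_2[X]
      d = a.bit_length() - b.bit_length()
      a, b = (b, a) if d < 0 else (a ^ (b << d), b)
    assert a == 1
\end{verbatim}
}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The unconditional assertions follow from \eqref{eq-rank} and Proposition \ref{prop-bound}.

In case (1), the map $\sgn\colon\mathcal C/\mathcal C^2\to\FF_2^{\,p}$ is injective, hence surjective, so $\rho_\infty=0$. In cases (2) and (3), Lemma \ref{lem-gcd} gives $\rho_\infty=0$, by Proposition \ref{prop-inert} and Computation \ref{comp-small} respectively.

In each case, \eqref{eq-kernel} now shows that $\sgn(E)=\FF_2^{\,p}$ and $\Cl^+(L)=\Cl(L)$. Hence $j_\infty=\dim J_\infty=g$, and Proposition \ref{prop-bound} gives $\dim\Sel\leq g+\dim\Cl(L)[2]$.
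\end{proof}

\begin{remark}
The conjugates of $\varepsilon$ are circular units, so in case (2) we have shown that the circular units take every signature. This is known to be equivalent to the class number of $\QQ(\zeta_q)$ being odd; see \cite{Dummit}. Thus the argument also reproves the theorem of Estes.
\end{remark}

\section{Examples}\label{sec-examples}

\begin{example}
Let $q=11$. The residues $2^i\bmod 11$ for $0\leq i<5$ are $1,2,4,8,5$, and only $4$ and $5$ lie between $11/3$ and $22/3$. So $S_\varepsilon=X^2+X^4=X^2(1+X)^2$, which is prime to $\Phi$. Since $L$ has class number $1$, the jacobian of
\[
y^2=x^5+x^4-4x^3-3x^2+3x+1
\]
has rank at most $2$. Two independent points are exhibited in \cite[Section 5]{DLW}.
\end{example}

\begin{example}
Let $q=47$ and $p=23$. The order of $2$ modulo $23$ is $11$, so (2) holds although $\Phi$ is reducible over $\FF_2$. Here $n=16$ and $r=1$. The negative conjugates of $\varepsilon$ are the eight numbers $\varepsilon_{16},\dots,\varepsilon_{23}$. Multiplying their indices by $16$ modulo $47$ gives
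\[
21,\ 37,\ 6,\ 22,\ 38,\ 7,\ 23,\ 39.
\]
Exactly three of these lie between $47/3$ and $94/3$, in agreement with Lemma \ref{lem-count}. Hence $\rho_\infty=0$ and $\dim\Sel\leq 11+\dim\Cl(L)[2]$.
\end{example}

\end{document}
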